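\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathsf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{Pr}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Mbar}{\overline{M}}

\title{A Weighted Norm for CNFs and a Short Proof of\\Stronger Constant-Depth Circuit Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Building on work of OpenAI (2026) and Chukhin (2026), Li and Zhong (2026) showed that three explicit functions need depth-$d$ AND/OR circuits of size $2^{\Omega_d((n\log n)^{1/(d-1)})}$ for every fixed $d\ge3$. All three papers treat a CNF in two stages. A random restriction turns it into a signed combination of narrow CNFs, and a separate decomposition theorem cuts each narrow CNF into pieces with short descriptions.

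We give a simpler proof of the Li--Zhong theorem, for all three functions and all depths, in which the second stage disappears. We weight each CNF in a signed combination by an exponential in its length, and show by a half-page induction that the square root of the resulting norm has expectation at most one under a random restriction. No sunflowers, sparsification lemma or point lists are used. The same inequality gives a short proof of the Li--Zhong correlation bound for inverse trace.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}
Constant-depth circuits of unbounded-fan-in AND and OR gates are among the few models in which exponential lower bounds are known for explicit functions. H\aa stad~\cite{Hastad89} proved that parity needs size $2^{\Omega(n^{1/(d-1)})}$ at depth $d$. No symmetric function is harder than this~\cite{LR26}, and for about forty years no explicit function was known to be. One reason to want more is Valiant's theorem~\cite{Val77} that a strong enough bound at depth three would rule out circuits of linear size and logarithmic depth.

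The exponent was improved three times in 2026. OpenAI~\cite{OpenAI26} obtained $\omega(\sqrt n)$ at depth three. Chukhin~\cite{Chukhin26} obtained $\Omega_d((n\log n/\log\log n)^{1/(d-1)})$ at every fixed depth $d\ge3$, and Li and Zhong~\cite{LZ26} removed the $\log\log n$. Each of these proofs first reduces the width of a CNF by a signed expansion. Narrow CNFs are still too numerous for a union bound, so each proof then partitions them into pieces drawn from a small family. The first two use sunflower sparsification~\cite{IPZ01,CIP06}. The third uses a new partition into closures of short point lists, which is its main technical theorem. Gheorghiu's recent algorithm for learning DNFs also has these two stages~\cite[Section~6]{Ghe26}.

In this paper, we show that a small change to the first stage makes the second unnecessary.

\subsection{Results}
Circuits have AND and OR gates of arbitrary fan-in and fan-out, and their inputs are literals. Size is the total number of gates, and depth is the maximum number of gates on a path. We write $\log$ for the binary logarithm. Both theorems below are due to Li and Zhong~\cite[Theorems~1.1 and~1.2]{LZ26}; our contribution is the proof.

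\paragraph{Worst-case hardness.}
Let $N$ be the largest power of two not exceeding $n$. The \emph{padded inverse trace} $F_n$ reads its first $N$ input bits as an element $x\in\F_{2^N}$ and returns the absolute trace $\Tr(x^{-1})$, where $0^{-1}=0$. Li and Zhong fix a basis in which field arithmetic takes polynomial time. Our lower bounds hold in every basis.

\begin{theorem}[Worst-case lower bounds]
\label{thm:worst}
Fix $d\ge3$. A circuit of depth at most $d$ must have size
\[
2^{\Omega_d((n\log n)^{1/(d-1)})}
\]
if it computes any of the following polynomial-time functions of $n$ bits:
\begin{enumerate}
\item the padded inverse trace $F_n$;
\item the trilinear function of Goldreich and Tal~\cite{GT18},
\[
T_a(x,y,z)=\sum_{0\le i,j<a}z_{i+j}x_iy_j \bmod 2,\qquad n=4a-1;
\]
\item OpenAI's polynomial evaluator~\cite{OpenAI26} with its original parameters, as recalled in Section~\ref{sec:shifts}.
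\end{enumerate}
\end{theorem}

\paragraph{Average-case hardness.}
Put $\Corr(F,C)=|\E_x(-1)^{F(x)+C(x)}|$, with $x$ uniform. One further page gives the companion correlation bound.

\begin{theorem}[Correlation with inverse trace]
\label{thm:average}
For each $d\ge3$ there are $c_d,\eta_d>0$ with the following property. If $n$ is large enough, $n\le S\le2^{c_dn^{1/(d-1)}}$, and $C$ has depth at most $d$ and size at most $S$, then
\[
\Corr(F_n,C)\le2^{-\eta_dn\log\log S/(\log S)^{d-1}}.
\]
\end{theorem}

\subsection{Proof Overview}
\paragraph{The structural theorem.}
The \emph{length} $|J|$ of a CNF $J$ is its number of literal occurrences. For $\lambda\ge1$ and a real function $F$ on the cube, define
\begin{equation}
\|F\|_\lambda=\inf\Bigl\{\sum_i|c_i|\lambda^{|J_i|}:\ F=\sum_ic_iJ_i\Bigr\},
\label{eq:norm}
\end{equation}
where the sums are finite and the $J_i$ are CNFs of any width, viewed as $\{0,1\}$-valued functions. Thus a function of small norm is, up to a small error, a signed combination of short CNFs.

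\begin{theorem}[Square-root bound, informal form]
Let $H$ be a CNF of width $k$, and let a random restriction $\rho$ leave each variable free with probability $p\le1/2$. Then $\E_\rho\|H_\rho\|_\lambda^{1/2}\le1$ for $\lambda=1+e^{-O(pk)}$.
\end{theorem}

We add the clauses of $H$ one at a time. A new clause can be appended to every term of the current expansion, or it can be removed by inclusion--exclusion. Chukhin's width reduction chooses between these moves according to the width of the restricted clause. We take whichever is cheaper. The cheaper cost is at most the geometric mean of the two, which contains the small factor $\sqrt{\lambda-1}$. After taking square roots, the cost is paid for by the restrictions that falsify the clause.

\paragraph{Why short CNFs give the exponent.}
At most $(4n)^L$ CNFs have length $L$. Hence a bound on the $t$th moment of the correlation with one fixed test can be summed over all CNFs, with weights $\lambda^{-t|J|}$, as soon as $\lambda^t\ge8n$. The three functions have such moment bounds for $t=n^{\Omega(1)}$, so we can afford $pk=\Theta(\log n)$.

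The switching lemma turns a circuit of size $2^k$ into an OR of about $2^k$ CNFs of width $k$ on $\Theta_d(n/k^{d-3})$ variables. Our restriction leaves $m=\Theta_d(n\log n/k^{d-2})$ of these free, and shows that each CNF has correlation $2^{-\Omega(m)}$ with the function. The CNFs cover a level set of the function, so $m=O(k)$, that is, $k^{d-1}=\Omega_d(n\log n)$.

\paragraph{Organization and dependencies.}
Section~\ref{sec:norm} proves the structural theorem, and Section~\ref{sec:transfer} carries out the weighted sum. Section~\ref{sec:moments} bounds the moments. Sections~\ref{sec:worst} and~\ref{sec:average} deduce Theorems~\ref{thm:worst} and~\ref{thm:average}. Apart from elementary inequalities, the proof of Theorem~\ref{thm:worst} quotes only H\aa stad's switching lemma and, for inverse trace, Weil's bound. Theorem~\ref{thm:average} also uses the multi-switching lemma.

No lemma of \cite{OpenAI26,Chukhin26,LZ26} is assumed, but we use several of their ideas. Signed expansions of restricted CNFs, the overall plan and the analysis of the evaluator are OpenAI's. The induction on clauses, with its charge to falsifying restrictions, comes from Chukhin's lemma as presented in \cite[Lemma~3.1]{LZ26}. The use of sumset growth for $T_a$ is also Chukhin's. The use of random translations for inverse trace, and the passage from common decision trees to correlation, are Li and Zhong's. The new ingredients are the length weights and the square root.

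\section{A signed expansion into short CNFs}
\label{sec:norm}
All functions are defined on $\bits^n$; a restricted function $F_\rho$ simply ignores the coordinates fixed by $\rho$. Clauses are nonempty and do not repeat a variable. A CNF has width $k$ if each clause has at most $k$ literals, and the CNF with no clauses is the constant $1$. A \emph{$p$-restriction} treats the coordinates independently, leaving each free with probability $p$ and fixing it to each of $0,1$ with probability $(1-p)/2$.

The indicator of a point is a CNF, so the norm in Eqn.~\eqref{eq:norm} is finite. Length is additive under conjunction. Dropping the subscript $\lambda$, we therefore have
\begin{equation}
\|1\|\le1,\qquad\|F-G\|\le\|F\|+\|G\|,\qquad
\|JF\|\le\lambda^{|J|}\|F\|\quad\text{for every CNF }J.
\label{eq:rules}
\end{equation}

\begin{theorem}[Square-root bound]
\label{thm:root}
Let $0<p\le1/2$ and $\lambda=1+\delta$, where $\delta=e^{-16pk}$. If $H$ is a width-$k$ CNF and $\rho$ is a $p$-restriction, then
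\[
\E_\rho\|H_\rho\|^{1/2}\le1.
\]
\end{theorem}

\begin{proof}
We induct on the number of clauses; the case $H=1$ is clear. Write $H=G\wedge D$ with $D$ a clause, and put $u(\rho)=\|G_\rho\|^{1/2}$. It suffices to show that $\E\|H_\rho\|^{1/2}\le\E u(\rho)$.

If $\rho$ makes some literal of $D$ true, then $H_\rho=G_\rho$. If $\rho$ makes every literal of $D$ false, then $H_\rho=0$; let $\mathcal Z$ be the set of these restrictions. Otherwise $D_\rho$ is a clause with $j\ge1$ literals, and setting them false extends $\rho$ to some $\sigma\in\mathcal Z$. In this case
\[
H_\rho=D_\rho G_\rho\qquad\text{and}\qquad H_\rho=G_\rho-(1-D_\rho)G_\sigma.
\]
Both $D_\rho$ and $1-D_\rho$ are CNFs of length $j$, the latter consisting of $j$ unit clauses. Since $\delta\le1$, the binomial theorem gives $\lambda^j\le1+\delta2^j$, and also $\lambda^j\le2^j$. Applying Eqn.~\eqref{eq:rules} to both identities yields
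\[
\|H_\rho\|\le u(\rho)^2+2^j\min\{\delta u(\rho)^2,\ u(\sigma)^2\}
\le u(\rho)^2+2^j\sqrt\delta\,u(\rho)u(\sigma).
\]
Consequently
\begin{equation}
\|H_\rho\|^{1/2}\le u(\rho)+2^j\sqrt\delta\,u(\sigma).
\label{eq:step}
\end{equation}

For each $j$, a given $\sigma\in\mathcal Z$ arises from at most $\binom kj$ restrictions $\rho$, obtained by freeing $j$ variables of $D$. Each of them has $\Prb[\rho]=(2p/(1-p))^j\,\Prb[\sigma]\le(4p)^j\,\Prb[\sigma]$. Adding the three cases, we get
\[
\E\|H_\rho\|^{1/2}-\E u(\rho)
\le\sum_{\sigma\in\mathcal Z}\Prb[\sigma]\,u(\sigma)
\Bigl(-1+\sqrt\delta\sum_{j=1}^k\binom kj(8p)^j\Bigr).
\]
The inner sum is at most $(1+8p)^k\le e^{8pk}=1/\sqrt\delta$, so the right side is at most zero.
\end{proof}

\section{Transfer from one fixed test to every CNF}
\label{sec:transfer}
For $g:\bits^n\to\{-1,1\}$, let $\kappa_k(g)$ be the maximum of $|\E[gH]|$ over width-$k$ CNFs $H$. We bound it by a quantity that does not involve CNFs. Given $R\subseteq[n]$, write an input as $(w,\zeta)$, with $\zeta\in\bits^R$ and $w$ the remaining bits. For even $t\ge2$, put
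\[
M_t(g,R)=\max_{J:\bits^R\to[0,1]}
\Bigl(\E_w\bigl(\E_\zeta\,g(w,\zeta)J(\zeta)\bigr)^t\Bigr)^{1/t}\le1.
\]
Here the test $J$ is arbitrary, but it may not depend on $w$.

Each function we study comes with a set $X\subseteq[n]$ of \emph{data coordinates}. Let $\Mbar_t(g,m)$ be the mean of $M_t(g,R)$ when $R\subseteq X$ contains each data coordinate independently with probability $m/|X|$. A \emph{$q$-restriction of $X$} acts as a $q$-restriction on $X$ and fixes all other coordinates uniformly at random.

\begin{lemma}[Moments control all CNFs]
\label{lem:transfer}
Let $0<p\le1/2$ and $0<q\le1$, and let $t\ge e^{16pk}\log(8n)$ be even. If $\phi$ is a $q$-restriction of $X$ and $m=qp|X|$, then
\[
\E_\phi\kappa_k(g_\phi)\le\bigl(2\Mbar_t(g,m)\bigr)^{1/3}.
\]
\end{lemma}

\begin{proof}
Take $\lambda=1+\delta$ from Theorem~\ref{thm:root}, so that $\lambda^t\ge2^{\delta t}\ge8n$. Define
\[
\gamma(h)=\sup_J\lambda^{-|J|}\,|\E[hJ]|,
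\]
where $J$ ranges over all CNFs. By Eqn.~\eqref{eq:norm}, $|\E[hF]|\le\gamma(h)\|F\|$ for every $F$.

Fix $\phi$ and a width-$k$ CNF $H$ attaining $\kappa_k(g_\phi)$. Draw an independent $p$-restriction $\rho$, and write $g_{\phi\rho}=(g_\phi)_\rho$. A number in $[0,1]$ is at most its cube root, so H\"older's inequality gives
\[
\kappa_k(g_\phi)\le\E_\rho\bigl|\E[g_{\phi\rho}H_\rho]\bigr|
\le\E_\rho\bigl(\gamma(g_{\phi\rho})\|H_\rho\|\bigr)^{1/3}
\le\bigl(\E_\rho\gamma(g_{\phi\rho})\bigr)^{1/3}\bigl(\E_\rho\|H_\rho\|^{1/2}\bigr)^{2/3}.
\]
By Theorem~\ref{thm:root} and concavity, $\E_\phi\kappa_k(g_\phi)\le(\E_{\phi,\rho}\gamma(g_{\phi\rho}))^{1/3}$.

The set $R$ of coordinates left free by both restrictions is distributed as in the definition of $\Mbar_t(g,m)$. Given $R$, we have $g_{\phi\rho}=g(w,\cdot)$ with $w$ uniform. In $\E[g_{\phi\rho}J]$ we may average $J$ over the coordinates outside $R$, which gives a test allowed in $M_t(g,R)$. There are at most $(4n)^L$ CNFs of length $L$: list the literals and mark those that end a clause. Bounding the supremum by a sum,
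\[
\E_w\gamma(g_{\phi\rho})^t\le\sum_{L\ge0}(4n)^L\lambda^{-tL}M_t(g,R)^t\le2M_t(g,R)^t.
\]
Hence $\E_w\gamma(g_{\phi\rho})\le2M_t(g,R)$. Now average over $R$.
\end{proof}

\section{The three targets against a fixed test}
\label{sec:moments}
We prove the following estimate for $g=(-1)^f$, where $f$ is any of the three functions. The data coordinates are specified below, and in each case $|X|=\Theta(n)$. For the evaluator we first substitute constants for one input block, which cannot increase circuit size or depth.

\begin{proposition}[Moments of the targets]
\label{prop:moments}
Fix $d\ge3$, and let $t=2\lceil n^{1/(3d)}\rceil$ and $m=n^{1/(d-1)+o(1)}$. For all large $n$, each target satisfies $\Mbar_t(g,m)\le3\cdot2^{-m/40}$.
\end{proposition}

Besides $t\to\infty$, we need only these consequences of the parameter choice:
\begin{equation}
t\log n=o(m),\qquad t=o(n^{1/6}),\qquad mt=o(n^{2/3}),\qquad mt^2=o(n).
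\label{eq:regime}
\end{equation}

\subsection{Inverse trace and the evaluator}
\label{sec:shifts}
Let $\beta_t(g)$ be the maximum of $|\E_\xi\prod_{\zeta\in Y}g(\xi+\zeta)|$ over nonempty sets $Y$ of at most $t$ vectors supported on $X$. Here $\xi$ is uniform in $\F_2^n$.

\begin{lemma}[Moments from products of shifts]
\label{lem:shifts}
If $t\ge8$ is even, $m\ge16\log t$ and $\beta_t(g)\le2^{-mt}$, then $\Mbar_t(g,m)\le3\cdot2^{-m/8}$.
\end{lemma}

\begin{proof}
By Chernoff bounds, $v=|R|$ lies outside $[m/2,2m]$ with probability at most $2\cdot2^{-m/8}$. Suppose that it lies inside, and identify $\bits^R$ with the vectors supported on $R$. The points $(w,0)$ form a $2^{-v}$ fraction of the cube and $t$ is even, so
\[
\E_w\bigl(\E_\zeta\,g(w,\zeta)J(\zeta)\bigr)^t
\le2^v\,\E_\xi\bigl(\E_\zeta\,g(\xi+\zeta)J(\zeta)\bigr)^t
\le2^v\,\E_{\zeta_1,\dots,\zeta_t}\Bigl|\E_\xi\prod_{i=1}^tg(\xi+\zeta_i)\Bigr|.
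\]
The $\zeta_i$ can be matched in equal pairs with probability at most $t^{t/2}2^{-vt/2}$. If they cannot, cancelling pairs leaves a nonempty set of distinct shifts, and the absolute value is at most $2^{-mt}\le2^{-vt/2}$. Since $t^{t/2}+1\le t^t$ and $8\le t\le2^{v/8}$, we obtain
\[
M_t(g,R)\le t\,2^{v/t-v/2}\le2^{-v/4}\le2^{-m/8}.\qedhere
\]
\end{proof}

\paragraph{Inverse trace.}
Let $X$ consist of the first $N$ coordinates. We use Weil's bound for rational functions~\cite{Weil48,MM91} in the following form. For any $h\ge1$ distinct elements $\zeta_1,\dots,\zeta_h$ of $\F_{2^N}$,
\[
\Bigl|\sum_{\xi\in\F_{2^N}\setminus\{\zeta_1,\dots,\zeta_h\}}(-1)^{\Tr\left(\sum_i1/(\xi+\zeta_i)\right)}\Bigr|\le2h\,2^{N/2}.
\]
The omitted points contribute at most $h$ to the complete sum, so
\begin{equation}
\beta_t\bigl((-1)^{F_n}\bigr)\le3t\,2^{-N/2}.
\label{eq:inverse}
\end{equation}

\paragraph{The evaluator.}
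Put $a=\lfloor n/5\rfloor$ and $r=\lceil a^{2/3}\rceil$, and let $\tau$ be the largest even integer not exceeding $a^{1/6}$. For large $n$, the input consists of data $x\in\F_2^a$, a seed $u\in\F_2^{a+r-1}$, a monic $P\in\F_2[Z]$ of degree $r$, elements $\alpha_0,\dots,\alpha_{\tau-1}$ of $\F_2[Z]/(P)$, and unused bits. The evaluator accepts when
\[
\sum_{j<\tau}\alpha_jh_u(x)^j \bmod P,
\qquad\text{where}\quad h_u(x)=\sum_{i=1}^r\Bigl(\sum_{s=1}^au_{i+s-1}x_s\Bigr)Z^{i-1},
\]
has constant coefficient zero. Substitute a fixed irreducible polynomial for $P$, and regard its $r$ bits as unused. Let $X$ consist of the coordinates of $x$.

If $x\ne0$ and $u$ is uniform, then $h_u(x)$ is uniform. Indeed, if $s$ is the last nonzero position of $x$, the $i$th coefficient involves $u_{i+s-1}$ and the earlier coefficients do not. By linearity, the hashes of at most $t$ distinct data vectors collide with probability at most $t^22^{-r}$. If they do not collide and $t\le\tau$, interpolation shows that a uniform polynomial of degree less than $\tau$ takes independent uniform values at them. The product of the corresponding signs then has mean zero. Thus
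\begin{equation}
\beta_t(g)\le t^22^{-r}\qquad\text{for }t\le\tau.
\label{eq:evaluator}
\end{equation}

By Eqn.~\eqref{eq:regime}, for large $n$ we have $t\le\tau$, and the bounds in Eqns.~\eqref{eq:inverse} and~\eqref{eq:evaluator} are below $2^{-mt}$. Lemma~\ref{lem:shifts} proves Proposition~\ref{prop:moments} for these two targets.

\subsection{The trilinear function}
Let $X$ consist of the $2a$ coordinates of $x$ and $y$. View $x$ and $y$ as polynomials in $\F_2[Z]$, so that $T_a$ is the inner product of $z$ with the coefficient vector of $xy$. Let $A,B\subseteq\{0,\dots,a-1\}$ index the coordinates of $x$ and of $y$ that lie in $R$. Each has expected size $\mu=m/2$. Put $s=t/2$, and call $R$ \emph{good} if $|A|\ge\mu/2$ and
\begin{equation}
|\Gamma+B|\ge s\mu/10\qquad\text{for every }\Gamma\subseteq\{0,\dots,a-1\}\text{ of size }s.
\label{eq:sumset}
\end{equation}

\paragraph{Almost every set is good.}
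We have $|A|<\mu/2$ with probability at most $e^{-\mu/8}$. If Eqn.~\eqref{eq:sumset} fails for $\Gamma$, we use Ruzsa's covering argument~\cite{Ruzsa99}. Choose a maximal $I\subseteq B$ such that the translates $\Gamma+i$, $i\in I$, are disjoint. Then $|I|<\mu/10$ and
\[
I\subseteq B\subseteq I+\Gamma-\Gamma.
\]
The last set has at most $\mu s^2\le a/2$ elements. So for fixed $\Gamma$ and $I$, these inclusions hold with probability at most $(\mu/a)^{|I|}e^{-\mu/2}$. Also $\sum_{i\le\mu/10}\mu^i/i!\le10^{\mu/10}e^{\mu/10}\le e^{\mu/3}$. Summing over $I$ and $\Gamma$, we see that Eqn.~\eqref{eq:sumset} fails with probability at most $a^se^{-\mu/6}$. As $s\log a=o(\mu)$, the set $R$ is good except with probability $2e^{-\mu/8}\le2^{-m/40}$.

\paragraph{Good sets have small moments.}
Fix a good $R$ and the data bits outside $R$. Let $(x^{(i)},y^{(i)})$, $1\le i\le t$, be independent uniform points of the resulting subcube. Expanding the $t$th power and averaging over $z$ gives
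\[
\E_z\bigl(\E_{x,y}\,gJ\bigr)^t\le\Prb\Bigl[\,\sum_{i=1}^tx^{(i)}y^{(i)}=0\Bigr].
\]
Let $V$ be the span of the $x^{(i)}$. Given its predecessors, each $x^{(i)}$ lies in their span with probability at most $2^{t-|A|}$. If $\dim V<s$, this happens at least $s$ times, so
\[
\Prb[\dim V<s]\le2^t\,2^{(t-|A|)s}\le2^{-s\mu/10}.
\]
Now fix the $x^{(i)}$ with $\dim V\ge s$. By Gaussian elimination, $V$ contains nonzero polynomials of $s$ distinct degrees; let $\Gamma$ be the set of these degrees. The sum $\sum_ix^{(i)}y^{(i)}$ is uniform on a coset of $\sum_{j\in B}Z^jV$. This space contains a polynomial of every degree in $\Gamma+B$, so its dimension is at least $s\mu/10$. The sum therefore vanishes with probability at most $2^{-s\mu/10}$.

Since $s\mu/10=tm/40$, we conclude that $M_t(g,R)\le2\cdot2^{-m/40}$ for good $R$. This completes the proof of Proposition~\ref{prop:moments}.\qed

\section{Worst-case hardness through depth reduction}
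\label{sec:worst}
H\aa stad's switching lemma~\cite{Hastad89} provides an absolute constant $K\ge1$ with the following property. Under a $p$-restriction, a CNF or DNF of width $b$ fails to have a decision tree of depth at most $k$ with probability at most $(Kpb)^k$. We record its usual consequence. Put
\[
p_1=\frac1{4K},\qquad p_i=\frac1{4Kk}\quad(i\ge2),\qquad
q_j=p_1\cdots p_j=(4K)^{-j}k^{-(j-1)}.
\]
The \emph{height} of a gate is the depth of the subcircuit ending at it.

\begin{lemma}[Depth reduction]
\label{lem:depth}
Let $j\ge1$, and apply a $q_j$-restriction of $X$ to a circuit with at most $2^{k-1}$ gates. Except with probability $2^{-k}$, every AND gate of height at most $j+1$ computes a width-$k$ CNF, and every such OR gate computes a width-$k$ DNF.
\end{lemma}

\begin{proof}
Fix the coordinates outside $X$, and then apply a $p_i$-restriction in round $i=1,\dots,j$. A decision tree of depth $k$ is both a width-$k$ CNF and a width-$k$ DNF. So if the inputs of a gate have such trees, the gate is a width-$k$ CNF or DNF according to its type. At height one the width is one. Hence, if the earlier rounds succeeded, round $i$ gives each gate of height $i$ a tree of depth at most $k$, except with probability $4^{-k}$. Each gate is treated at most once, so the total failure probability is at most $2^{k-1}4^{-k}$.
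\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Let $k=\lfloor c(n\log n)^{1/(d-1)}\rfloor$, where $c>0$ is a small constant depending on $d$, and let $n$ be large. Suppose that a circuit of depth at most $d$ with at most $2^{k-1}$ gates computes the target $f$. Complementing $f$ only negates $g=(-1)^f$, so by De Morgan's laws we may assume that the output gate is an OR. Then $f$ is a disjunction of literals and of AND gates of height at most $d-1$.

Let $\phi$ be a $q_{d-2}$-restriction of $X$. By Lemma~\ref{lem:depth}, with probability at least $1/2$ the function $f_\phi$ is an OR of at most $2^{k-1}+2n<2^k$ CNFs of width $k$. Each such CNF $H$ satisfies $g_\phi H=-H$, so $\E H\le\kappa_k(g_\phi)$. The constant $1$ is also a CNF, and therefore
\[
1=\E g_\phi+2\,\E f_\phi\le2^{k+1}\kappa_k(g_\phi).
\]
It follows that $\E_\phi\kappa_k(g_\phi)\ge2^{-k-2}$.

Now take $p=\ln n/(50dk)$ and $t=2\lceil n^{1/(3d)}\rceil$. Then $p\le1/2$ and $e^{16pk}\log(8n)=n^{0.32/d}\log(8n)\le t$. Moreover,
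\begin{equation}
m=q_{d-2}\,p\,|X|=\Theta_d\Bigl(\frac{n\log n}{k^{d-2}}\Bigr)=\Theta_d\bigl(c^{-(d-1)}k\bigr),
\label{eq:m}
\end{equation}
with implied constants independent of $c$. Lemma~\ref{lem:transfer} and Proposition~\ref{prop:moments} give $\E_\phi\kappa_k(g_\phi)\le2^{1-m/120}$. Hence $m\le120(k+3)$, which contradicts Eqn.~\eqref{eq:m} when $c$ is small enough.
\end{proof}

\section{Average-case hardness through common trees}
\label{sec:average}
We use the multi-switching lemma~\cite{Hastad14}, as stated in \cite[Lemma~15]{Tal17}, and take $K$ large enough for it as well. Apply a $p$-restriction to at most $2^{k-1}$ CNFs or DNFs of width $b$, and let $\Delta\ge1$ be an integer. The lemma says that, except with probability $2^k(Kpb)^\Delta$, there is a single decision tree of depth at most $\Delta$ at each of whose leaves all the formulas have decision trees of depth at most $k$. Applying it with $b=1$ handles bottom gates of any fan-in.

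\begin{lemma}[Depth reduction with small error]
\label{lem:trees}
Let $C$ have depth at most $d$ and at most $2^{k-1}$ gates. Let $\Delta\ge1$ be an integer, and let $\phi$ be a $q_{d-1}$-restriction of $X$. Except with probability $d2^{-\Delta}$, there is a decision tree of depth at most $2^d\Delta$ at each of whose leaves $C_\phi$ is a width-$k$ CNF or DNF.
\end{lemma}

\begin{proof}
If $\Delta\le k$, use Lemma~\ref{lem:depth} and the tree with one leaf. Otherwise run $d-1$ rounds as in that lemma, starting from the tree with one leaf. Before round $i$ we have a tree of depth at most $2^i\Delta$, at whose leaves all gates of height less than $i$ have decision trees of depth at most $k$.

At every leaf, apply the multi-switching lemma with depth $2^i\Delta$ to the gates of height $i$, restricted by the path to that leaf. They have width one if $i=1$ and width $k$ otherwise. Some application fails with probability at most
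\[
2^{2^i\Delta}\cdot2^k\cdot4^{-2^i\Delta}\le2^{k-2\Delta}\le2^{-\Delta}.
\]
If none fails, restrict the old tree and attach the new trees to its surviving leaves. This restores the invariant for $i+1$. After round $d-1$, the inputs of the output gate have decision trees of depth at most $k$ at every leaf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Let $g=(-1)^{F_n}$, let $\phi$ be a $q_{d-1}$-restriction of $X$, and put
\[
k=\lceil\log(2S)\rceil,\qquad p=\frac{\ln k}{32k},\qquad t=2\lceil k^{3/2}\rceil,\qquad
m=q_{d-1}\,pN=\Theta_d\Bigl(\frac{n\log k}{k^{d-1}}\Bigr).
\]
Since $k\ge\log n$, we have $t\ge\sqrt k\log(8n)=e^{16pk}\log(8n)$. Since $k\le2c_dn^{1/(d-1)}$, a small enough $c_d$ ensures $m\ge16\log t$. Since $d\ge3$, we have $mt=O_d(n\log k/\sqrt k)=o(n)$ uniformly in $S$, so Eqn.~\eqref{eq:inverse} gives $\beta_t(g)\le2^{-mt}$. Lemmas~\ref{lem:transfer} and~\ref{lem:shifts} now yield $\E_\phi\kappa_k(g_\phi)\le2^{1-m/24}$.

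Apply Lemma~\ref{lem:trees} with $\Delta=\lfloor m/(48\cdot2^d)\rfloor$. When the tree exists, $(-1)^{C_\phi}$ is a sum of at most $2^{m/48}$ terms $\pm(Q-2QH)$, one per leaf. Here $Q$ is the conjunction of the literals on the path, and $H$ is the CNF at the leaf or the complement of the DNF there. Both $Q$ and $QH$ are width-$k$ CNFs. Therefore
\[
\Corr(F_n,C)\le d2^{-\Delta}+3\cdot2^{m/48}\,\E_\phi\kappa_k(g_\phi)\le d2^{-\Delta}+6\cdot2^{-m/48}.
\]
As $m\ge16\log t$ tends to infinity uniformly in $S$, this is $2^{-\Omega_d(m)}$. Finally, $m=\Theta_d(n\log\log S/(\log S)^{d-1})$.
\end{proof}

\section{Scope and limits of the expansion}
Theorem~\ref{thm:root} gives signed expansions whose cost is controlled on average over restrictions. It does not give the disjoint partition of \cite[Theorem~2.1]{LZ26}, which is of independent interest; it shows that the circuit lower bounds do not need one.

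The argument also does not improve the order of the exponent. Taking $J$ to indicate the larger level set of $g(w,\cdot)$ for a single $w$ shows that $M_t(g,R)\ge2^{-1-n/t}$ for every $g$. Hence Lemma~\ref{lem:transfer} gives a bound below $1/2$ only when $t\le n$, and this forces $pk=O(\log n)$.

\begin{thebibliography}{99}
\bibitem{CIP06} C.~Calabro, R.~Impagliazzo and R.~Paturi. A duality between clause width and clause density for SAT. In \emph{Proc.\ CCC}, 2006.
\bibitem{Chukhin26} Chukhin. Preprint on constant-depth lower bounds for the Goldreich--Tal function, 2026. Cited through the account in~\cite{LZ26}.
\bibitem{Ghe26} A.~Gheorghiu. Efficient agnostic learning of DNFs with queries. arXiv:2612.45248.
\bibitem{GT18} O.~Goldreich and A.~Tal. Matrix rigidity of random Toeplitz matrices. \emph{Computational Complexity} 27:305--350, 2018.
\bibitem{Hastad89} J.~H\aa stad. Almost optimal lower bounds for small depth circuits. \emph{Advances in Computing Research} 5:143--170, 1989.
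\bibitem{Hastad14} J.~H\aa stad. On the correlation of parity and small-depth circuits. \emph{SIAM J.\ Comput.} 43:1699--1708, 2014.
\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J.\ Comput.\ System Sci.} 63:512--530, 2001.
\bibitem{LR26} V.~Lecomte and P.~Ramakrishnan. Optimal shallow circuits for majority. arXiv:2609.34029, 2026.
\bibitem{LZ26} X.~Li and Y.~Zhong. Short point lists for CNFs and stronger constant-depth circuit hardness. arXiv:2610.27127, 2026.
\bibitem{MM91} C.~J.~Moreno and O.~Moreno. Exponential sums and Goppa codes.~I. \emph{Proc.\ Amer.\ Math.\ Soc.} 111:523--531, 1991.
\bibitem{OpenAI26} OpenAI. Beyond the square-root exponent for depth-three Boolean circuits. Preprint, September 23, 2026. \url{https://github.com/openai/math}.
\bibitem{Ruzsa99} I.~Z.~Ruzsa. An analog of Freiman's theorem in groups. \emph{Ast\'erisque} 258:323--326, 1999.
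\bibitem{Tal17} A.~Tal. Tight bounds on the Fourier spectrum of $\mathsf{AC}^0$. In \emph{Proc.\ CCC}, 2017.
\bibitem{Val77} L.~G.~Valiant. Graph-theoretic arguments in low-level complexity. In \emph{Proc.\ MFCS}, 1977.
\bibitem{Weil48} A.~Weil. On some exponential sums. \emph{Proc.\ Nat.\ Acad.\ Sci.\ USA} 34:204--207, 1948.
\end{thebibliography}
\end{document}
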